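\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage{hyperref}

\newtheorem{Theo}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{rem}[proposition]{Remark}
\numberwithin{proposition}{section}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Jj}{{\mathcal J}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\hs}[1]{\| #1 \|_{\rm HS}}
\newcommand{\ess}{\sigma_{\rm ess}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title[Generic pure point spectrum for long-range operators]{On generic pure point spectrum for one-dimensional long-range operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

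\begin{document}

\begin{abstract}
We determine the generic spectral type of $A+V$ on $\ell^2(\ZZ)$, where $V$ is a bounded potential and $A$ is a real symmetric matrix with entries $O(|x-y|^{-r})$. For every $r>1$, a generic $V$ in the uniform topology gives a basis of eigenfunctions with isolated eigenvalues, and the essential spectrum is a Cantor set. This extends a theorem of Avila and Damanik from nearest neighbor hopping to all summable power laws. For $r<1$ both conclusions can fail generically on an open set of potentials.
\end{abstract}

\maketitle

\section{Setup and result}

Since Simon's Wonderland theorem \cite{Si}, singular continuous spectrum has been regarded as the typical spectral type in the sense of Baire. Recently, Avila and Damanik \cite{AD} found a natural exception. For a generic potential in $\ell^\infty(\ZZ)$, the discrete Schr\"odinger operator on the line has pure point spectrum, and its essential spectrum is a Cantor set of zero spectral weight. Their proof rests on $2\times2$ transfer matrices. It combines a localization theorem of Gorodetski and Kleptsyn with a method for perturbing transfer matrices at several energies at once. Earlier results on generic Cantor spectrum, such as \cite{ABD}, also work with transfer matrices.

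For hopping of infinite range these tools are not available. For random potentials and power law hopping, localization was proved at large disorder for $r>1$ by Aizenman and Molchanov \cite{AM}, and at any disorder for large $r$ by Jak\v{s}i\'c and Molchanov \cite{JM}. For recent results, including small disorder, see Jiang and Shi \cite{JS1,JS2}. In the physics literature, $r=1$ is the critical exponent for localization with random hopping \cite{Le,MFDQS}. These results do not decide the generic spectral type. For that question one has to start from an arbitrary bounded background, and one has to create gaps in the spectrum.

We show that the theorem of Avila and Damanik holds for all $r>1$ (Theorem~\ref{th-generic}) and that it can fail for all $r<1$ (Theorem~\ref{th-sharp}). The hopping terms need no translation invariance, smoothness or lower bound. The main step is that any energy can be moved into a gap by a small potential, with a gap size that does not depend on the background (Theorem~\ref{th-gap}).

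\vspace{.2cm}

To open a gap, we first add an absorbing potential, which makes the operator invertible, and then trade the absorption for real values. The trade uses the mean value property in the coupling parameter. This goes back to Lloyd \cite{Ll}, and it is also the averaging behind Carmona's formula \cite{Car} and its versions for one-channel operators \cite{Sa,BMST}. The unitary scattering matrix of the absorbing sites, and the comparison of its squared entries under such an average, are used in the recent work \cite{OAI} on the planar Anderson model. Before each trade we modulate the potential so that it reflects a chosen wave, in the manner of phase conjugation in optics. The resulting barriers are not opaque, because long hops pass over them. We control the leakage in the Hilbert-Schmidt norm, which is what allows $r$ to be close to $1$.

\vspace{.2cm}

The paper is organized as follows. Section~\ref{sub-op} fixes the class of operators, and Sections~\ref{sub-gen}--\ref{sub-sharp} state the results. Section~\ref{sec-ex} lists examples. In Section~\ref{sec-abs} we introduce absorbing potentials and construct one barrier. In Section~\ref{sec-gap} we join many barriers and prove Theorem~\ref{th-gap}. Theorems~\ref{th-pp} and \ref{th-generic} are deduced in Section~\ref{sec-pp}, and Theorem~\ref{th-sharp} is proved in Section~\ref{sec-sharp}. The results we quote are stated in the appendix.

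\subsection{Long-range operators\label{sub-op}}

For $r>1$, let $\Jj_r$ be the space of matrices $T=(T(x,y))_{x,y\in\ZZ}$ with
$$
\|T\|_r\,=\,\sup_{x,y}\,(1+|x-y|)^r\,|T(x,y)|\,<\,\infty\,.
$$
These matrices are bounded on $\ell^2(\ZZ)$. We have $\|T\|\leq C_r\|T\|_r$ and $\|TT'\|_r\leq C_r\|T\|_r\|T'\|_r$. We consider a matrix $A$ with the following properties.

\vspace{.2cm}
\noindent{\bf Assumptions}
\begin{enumerate}
\item[(A1)] $A$ is real and symmetric.
\item[(A2)] $\|A\|_r\leq K$ for some $r>1$ and $K<\infty$.
\end{enumerate}
\vspace{.2cm}

The diagonal of $A$ is an arbitrary bounded sequence. Let $\ell^\infty(\ZZ)$ denote the real bounded sequences with the uniform norm, and set
$$
H_V\,=\,A+V\,,\qquad V\in\ell^\infty(\ZZ)\,.
$$
We write $\mu_x^V$ for the spectral measure of $H_V$ at $\delta_x$. A property is called {\it generic} if it holds on a dense $G_\delta$ set. For $\Lambda\subset\ZZ$, $\one_\Lambda$ is the projection onto $\ell^2(\Lambda)$ and $A_\Lambda$ is the restriction of $A$ to that space. The projections onto half lines are written $\one_{\leq y}$ and $\one_{>y}$. For a matrix $T$ we put $\im T=(T-T^*)/2i$.

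\subsection{The generic spectral type\label{sub-gen}}

\begin{Theo}\label{th-generic}
Assume {\rm (A1)} and {\rm (A2)}. Then, for generic $V\in\ell^\infty(\ZZ)$, the following holds.
\begin{enumerate}[{\rm (i)}]
\item The spectral projection of $H_V$ onto $\ess(H_V)$ is zero. In particular, $H_V$ has pure point spectrum, and all eigenvalues are isolated and of finite multiplicity.
\item Every eigenfunction $\phi$ satisfies $|\phi(x)|\leq C_\phi(1+|x|)^{-r}$.
\item $\ess(H_V)$ is a Cantor set.
\end{enumerate}
\end{Theo}

\subsection{Opening gaps and removing continuous spectrum\label{sub-gap}}

Theorem~\ref{th-generic} follows from two statements about small perturbations.

\begin{Theo}\label{th-gap}
For all $r>1$, $K<\infty$ and $\varepsilon>0$ there is $\delta>0$ with the following property. For every $A$ satisfying {\rm (A1)} and {\rm (A2)}, and every $E\in\RR$, there is $W\in\ell^\infty(\ZZ)$ with
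$$
\|W\|_\infty\leq\varepsilon\qquad\text{and}\qquad \dist\big(E,\sigma(A+W)\big)\geq\delta\,.
$$
\end{Theo}

The second statement is a Weyl-von Neumann type theorem in which the perturbation is a potential.

\begin{Theo}\label{th-pp}
Assume {\rm (A1)} and {\rm (A2)}. The set of $V$ for which $H_V$ has pure point spectrum is dense in $\ell^\infty(\ZZ)$.
\end{Theo}

\subsection{The threshold $r=1$\label{sub-sharp}}

\begin{Theo}\label{th-sharp}
There is $c>0$ with the following property. Let $h:\{0,1,2,\ldots\}\to[1,\infty)$ tend to infinity. Then there is a bounded real symmetric operator $A$ on $\ell^2(\ZZ)$ with
\begin{equation}\label{eq-slow}
|A(x,y)|\,\leq\,\frac{h(|x-y|)}{1+|x-y|}
\end{equation}
such that $[\frac12,1]\subset\ess(H_V)$ whenever $\|V\|_\infty<c$. For generic $V$ in this ball, $\mu_0^V$ has a non-zero continuous part.
\end{Theo}

\begin{rem}
\mbox{}
\begin{enumerate}[{\rm (i)}]
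\item If $h$ grows logarithmically, the operator of Theorem~\ref{th-sharp} has entries $O(|x-y|^{-r})$ for every $r<1$. Thus the exponent in Theorems~\ref{th-generic} and \ref{th-gap} cannot be lowered. We do not decide the endpoint $r=1$, and we do not treat $\ZZ^d$ for $d\geq2$.
\item For nearest neighbor hopping, the argument gives a new proof of the results of \cite{AD}. The eigenfunctions then decay exponentially by the Combes-Thomas estimate.
\item The reality of $A$ is used in an essential way in \eqref{eq-derivative}.
\end{enumerate}
\end{rem}

\section{Examples\label{sec-ex}}

\subsection{Power law hopping and fractional Laplacians}
The matrix $A(x,y)=|x-y|^{-r}$, $x\neq y$, is covered for every $r>1$, and so is any real symmetric modulation of it by bounded factors. The fractional Laplacian $(-\Delta)^s$ on $\ZZ$ has symbol $(2-2\cos\theta)^s$, with Fourier coefficients $O(|n|^{-1-2s})$. Hence, for every $s>0$, the operator $(-\Delta)^s+V$ has pure point spectrum for generic $V$.

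\subsection{Strips}
Enumerate $\ZZ\times\{1,\ldots,m\}$ column by column. A real operator on this strip with power law decay then becomes a matrix satisfying (A1) and (A2) with the same exponent. No condition on the rank of the connections between columns is needed.

\subsection{Quasi-periodic long-range operators}
Let $f$ be a real even $C^2$ function on the circle, and let $A$ be convolution with $\widehat f$ plus the potential $2\lambda\cos2\pi(\theta+x\alpha)$. These are the Aubry duals of one-frequency Schr\"odinger operators with even potential. The results apply with $r=2$, for all $\lambda$, $\alpha$ and $\theta$.

\section{Absorbing potentials and scattering matrix\label{sec-abs}}

In this section and the next we assume, without loss of generality, that $1<r\leq2$ and $0<\varepsilon\leq1$. We put
$$
\kappa\,=\,\tfrac12(r-1)\,\in\,(0,\tfrac12]\,.
$$
Constants $C$ depend only on $r$, $K$ and $\varepsilon$. We work on a finite interval $\Lambda\subset\ZZ$ and write $A$ for $A_\Lambda$. An {\it absorbing potential} is a function $v=W-iB$ on $\Lambda$ with $W$ real and $B>0$. Its resolvent and scattering matrix are
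$$
G\,=\,(A+v)^{-1}\,,\qquad S\,=\,\one+2i\,B^{1/2}GB^{1/2}\,.
$$

\begin{proposition}\label{prop-basic}
We have $G^\top=G$, $\|G\|\leq1/\min B$ and
\begin{equation}\label{eq-ward}
\im G\,=\,GBG^*\,=\,G^*BG\,.
\end{equation}
The matrix $S$ is symmetric and unitary. For a real function $t$ on $\Lambda$ and $Z=(t-i)/(t+i)$,
\begin{equation}\label{eq-closing}
(A+W+tB)\,G\,=\,B^{1/2}\,\frac{t+i}{2i}\,(S-Z)\,B^{-1/2}\,.
\end{equation}
\end{proposition}

\begin{proof}
The bound follows from $\im\langle f,(A+v)f\rangle=-\langle f,Bf\rangle$, and \eqref{eq-ward} is the resolvent identity for $G-G^*$. It gives $S^*S=\one$. The left side of \eqref{eq-closing} equals $\one+(t+i)BG$. Now insert $BG=B^{1/2}(S-\one)B^{-1/2}/2i$.
\end{proof}

The next estimate is the only place in the proof of Theorem~\ref{th-gap} where the decay of $A$ enters. Given $y\in\ZZ$, write $\one_-=\one_{\leq y}$, $\one_+=\one_{>y}$ and $u(x)=(1+|x-y|)^\kappa$. Let $R_\pm$ be the inverse of the restriction of $A+v$ to the range of $\one_\pm$.

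\begin{proposition}\label{prop-decay}
Let $0<b\leq1$ and $D\geq0$.
\begin{enumerate}[{\rm (i)}]
\item If $B\geq b$ on the range of $\one_\pm$, then
$$
\hs{u\,R_\pm\one_\pm A\one_\mp\one_{\{|x-y|\geq D\}}}\,\leq\,C\,b^{-2}(1+D)^{-\kappa}\,.
$$
\item If $B\geq b$ on $\Lambda$, then $\hs{\one_{\leq y}\,G\,\one_{>y+D}}\leq C\,b^{-3}(1+D)^{-\kappa}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $|u(x)-u(x')|\leq|x-x'|^\kappa$ and $r-\kappa>1$. So $\|[A,u]\|\leq C$ by the Schur test. Since $uR_\pm=R_\pm u+R_\pm[A,u]R_\pm$ and $u\geq1$, we get $\|uR_\pm u^{-1}\|\leq Cb^{-2}$. Moreover,
$$
\hs{u\one_\pm A\one_\mp\one_{\{|x-y|\geq D\}}}^2\,\leq\,C\sum_{n\geq0}(1+n)^{r-1}(1+n+D)^{1-2r}\,\leq\,C(1+D)^{1-r}\,.
$$
This proves (i). For (ii) use
\begin{equation}\label{eq-geometric}
\one_\pm G\one_\mp\,=\,-R_\pm\one_\pm A\one_\mp G\one_\mp\,,
\end{equation}
part (i) with $D=0$, the bound $u(x)\geq(1+D)^\kappa$ for $x>y+D$, and $G^\top=G$.
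\end{proof}

We now construct a barrier. It is important that its length and its weakest absorption are polynomial in the accuracy $\tau$.

\begin{proposition}\label{prop-barrier}
There is $p=p(r)$ such that for each $\tau\in(0,\frac12]$ there are an integer $1\leq w\leq C\tau^{-p}$ and a number $\eta\geq\tau^p/C$, depending only on $\tau,r,K,\varepsilon$, with the following property. For every finite interval $\Lambda\supset[0,w]$ there are an absorbing potential $v=W-iB$ and a point $y\in[0,w]$ such that
$$
v=-i\varepsilon\ \text{ outside }[1,w]\,,\qquad |W|\leq3\varepsilon\,,\qquad \eta\leq B\leq\varepsilon\,,
$$
and
$$
\hs{\one_{\leq y}\,S\,\one_{>y}}^2\,\leq\,C\tau^{\kappa}\,.
$$
\end{proposition}

\begin{proof}
{\it Step 1: Parameters.} Let $M\geq2$ be a constant, to be fixed in Step~2 independently of $\tau$. Let $C_1\geq1$ be the square of the constant in Proposition~\ref{prop-decay}~(i). Put
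$$
\gamma=\frac{\varepsilon\tau^2}{16}\,,\qquad b=\frac{\varepsilon\gamma}{2M}\,,\qquad m=\Big\lceil\frac{2M}{\gamma}\Big\rceil+1\,.
$$
Let $\ell$ be the least positive integer with
\begin{equation}\label{eq-ell}
\frac{2M}{\tau}\;m\,C_1\,b^{-4}\,\ell^{-2\kappa}\,\leq\,b\,,
\end{equation}
and set $w=m\ell$ and $\eta=\tau b/w$. These numbers obey the stated polynomial bounds, and $w^{2\kappa}\geq1/b$. We divide $[1,w]$ into the blocks $D_j=(j\ell,(j+1)\ell]$, $0\leq j<m$.

All potentials below equal $-i\varepsilon$ outside $[1,w]$ and satisfy $B\geq\eta$. Put $\beta(x)=B(x)-\eta$ for $x>0$, and $\beta(x)=0$ for $x\leq0$. For $x\leq0$ define the flux from $x$ to the right,
\begin{equation}\label{eq-flux}
\varphi_x\,=\,\sum_{x'}\beta(x')|G(x',x)|^2\,=\,\im G(x,x)-\sum_{x'}(B-\beta)(x')\,|G(x',x)|^2\,.
\end{equation}
The second equality is \eqref{eq-ward}. The weight $B-\beta$ does not depend on the potential: it is $\varepsilon$ for $x'\leq0$ and $\eta$ for $x'>0$. With $u(x)=(1+|x|)^\kappa$, let
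$$
\Theta\,=\,\sum_{x\leq0}u(x)^2\varphi_x\,.
$$

\vspace{.1cm}
{\it Step 2: The initial potential.} Take $v=t-i(b+\eta)$ on $[1,w]$, with a constant $t\in[-\varepsilon,\varepsilon]$. Then $B\geq b$ on $\Lambda$. Use Proposition~\ref{prop-decay} at the point $0$ and put $F=uR_-\one_-A\one_+$. This matrix does not depend on $t$. Since $B=\varepsilon$ on the left, $\hs{F}\leq C$ and $\hs{F\one_{>w}}\leq Cw^{-\kappa}$. By \eqref{eq-geometric} and \eqref{eq-ward},
$$
\Theta\,=\,\hs{FG\beta^{1/2}}^2\,\leq\,2\Tr\big(F\one_{[1,w]}(\im G)\one_{[1,w]}F^*\big)+\frac2b\,\hs{F\one_{>w}}^2\,.
$$
The second term is at most $C$. By Proposition~\ref{prop-A-average}, the mean of the first term over $t\in[-\varepsilon,\varepsilon]$ is at most $\pi\hs{F}^2/\varepsilon$. Thus we can fix $t$ such that $\Theta\leq M_1$, where $M_1$ depends only on $r,K,\varepsilon$. We take $M=M_1+2$ and call this potential $v_0$.

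Let $R_j$ be the inverse of the restriction of $A+v_0$ to the sites $x>j\ell$. Define
$$
F_j=\one_{>(j+1)\ell}\,R_j\,\one_{>j\ell}A\one_{\leq j\ell}\,,\qquad
Y=\frac bw\,\one_{[1,w]}+\frac{2M}{\tau}\sum_{j=0}^{m-1}F_j^*F_j\,.
$$
Proposition~\ref{prop-decay}~(i) gives $\hs{F_j}^2\leq C_1b^{-4}\ell^{-2\kappa}$, so $\Tr Y\leq2b$ by \eqref{eq-ell}. We keep $Y$ fixed from now on and consider the functional
$$
\Phi(v)\,=\,\Theta+\Tr(Y\im G)\,\geq\,0\,.
$$
For $v_0$ we have $\|G\|\leq1/b$, and hence $\Phi(v_0)\leq M$.

By \eqref{eq-flux}, $\Phi$ is the imaginary part of a linear function of $G$, minus a sum of terms $|G(x',x)|^2$ with fixed positive coefficients. Therefore $\Phi$ is superharmonic along every holomorphic family of potentials.

\vspace{.1cm}
{\it Step 3: Treating one block.} Suppose that $0\leq j<m$ and that $v_j$ satisfies
\begin{equation}\label{eq-induction}
v_j=v_0\ \text{ outside }[1,j\ell]\,,\quad B=\eta\ \text{ on }[1,j\ell]\,,\quad |W|\leq3\varepsilon\,,\quad\Phi(v_j)\leq M-j\gamma/2\,.
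\end{equation}
If $\varphi_x\leq\tau$ for all $x\leq0$, we stop. Otherwise, pick $x\leq0$ with $\varphi_x>\tau$ and put $\psi=G\delta_x$. We will construct $v_{j+1}$.

To the right of $j\ell$, the vector $\psi$ solves the homogeneous equation with potential $v_0$. Hence $\one_{>(j+1)\ell}\psi=-F_j\psi$. Using $\beta\leq\varepsilon=B(x)$ and \eqref{eq-ward}, we find
$$
\sum_{x'>(j+1)\ell}\beta(x')|\psi(x')|^2\,\leq\,\varepsilon\|F_jG\delta_x\|^2\,\leq\,\Tr(F_j^*F_j\im G)\,\leq\,\frac{\tau}{2M}\,\Phi(v_j)\,\leq\,\frac\tau2\,.
$$
Since $\beta=0$ on the sites up to $j\ell$, the rest of the flux is absorbed in $D_j$:
$$
b\sum_{x'\in D_j}|\psi(x')|^2\,\geq\,\frac\tau2\,.
$$
Let $\rho=\overline\psi/\psi$ at those sites of $D_j$ where $\psi\neq0$, and let $\rho=0$ elsewhere. Consider the potentials $v_j+\frac b2\zeta\rho$, $|\zeta|\leq1$, with resolvents $G_\zeta$. Because $G$ is symmetric,
\begin{equation}\label{eq-derivative}
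\frac{\rm d}{{\rm d}\zeta}G_\zeta(x,x)\Big|_{\zeta=0}\,=\,-\frac b2\sum_{x'\in D_j}\rho(x')\psi(x')^2\,=\,-\frac b2\sum_{x'\in D_j}|\psi(x')|^2\,,
\end{equation}
and this has modulus at least $\tau/4$. For holomorphic $f$, the mean of $|f|^2$ over the unit circle is at least $|f(0)|^2+|f'(0)|^2$. The term $|G(x,x)|^2$ occurs in $-\Phi$ with coefficient $\varepsilon u(x)^2\geq\varepsilon$. Hence the mean of $\Phi$ over $|\zeta|=1$ is at most $\Phi(v_j)-\gamma$. Fix $\zeta$ for which $\Phi$ does not exceed this value.

On $D_j$ the potential now has the form $W'-i\eta-i\beta'$, with $|W'|\leq\varepsilon+b/2$ and $b/2\leq\beta'\leq3b/2$. Replace it there by
$$
W'-i\eta+s\beta'\,,\qquad \im s\leq0\,,
$$
and denote the value of the functional by $\Phi_s$. The present potential corresponds to $s=-i$. The resolvent is holomorphic in $s$ and bounded by $1/\eta$. So the Poisson formula and Jensen's inequality give
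$$
\int_\RR\Phi_s\,\frac{{\rm d}s}{\pi(1+s^2)}\,\leq\,\Phi_{-i}\,\leq\,\Phi(v_j)-\gamma\,.
$$
The set $|s|>\varepsilon/b$ has weight at most $b/\varepsilon=\gamma/2M$, and $\Phi_s\geq0$. Thus there is a real $s$ with $|s|\leq\varepsilon/b$ and
$$
\Phi_s\,\leq\,\frac{\Phi(v_j)-\gamma}{1-\gamma/2M}\,\leq\,\Phi(v_j)-\frac\gamma2\,.
$$
The last inequality uses $\Phi(v_j)\leq M$. This choice defines $v_{j+1}$. Its real part on $D_j$ is bounded by $\varepsilon+b/2+3\varepsilon/2\leq3\varepsilon$, so \eqref{eq-induction} holds for $j+1$.

\vspace{.1cm}
{\it Step 4: Conclusion.} Since $\Phi\geq0$ and $m>2M/\gamma$, the procedure stops at some $j<m$. Let $v=v_j$ and $y=j\ell$. The function $B$ takes only the values $\eta$, $b+\eta$ and $\varepsilon$. Now $\varphi_x\leq\tau$ for all $x\leq0$, and $\Theta\leq M$. Splitting the sum at $|x|=\tau^{-1/2}$ gives
$$
\sum_{x\leq0}\varphi_x\,\leq\,(\tau^{-1/2}+1)\,\tau+M\tau^{\kappa}\,\leq\,C\tau^\kappa\,.
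$$
For $x'>y$ we have $B(x')\leq2\beta(x')$. For $0<x\leq y$ we have $B(x)=\eta$. Therefore, by \eqref{eq-ward},
$$
\sum_{x\leq y<x'}B(x)B(x')|G(x',x)|^2\,\leq\,2\varepsilon\sum_{x\leq0}\varphi_x+\eta\Tr\big(\one_{[1,w]}\im G\big)\,\leq\,C\tau^\kappa+\eta\,\frac{Mw}{b}\,.
$$
The last term equals $M\tau$, and the left side is $\frac14\hs{\one_{\leq y}S\one_{>y}}^2$.
\end{proof}

\section{Proof of Theorem~\ref{th-gap}\label{sec-gap}}

By \eqref{eq-closing}, removing the absorption amounts to inverting $S-Z$. The next lemma does this for an almost block diagonal unitary matrix. The leakage only has to be small compared with $1/\log n$, where $n$ is the block size.

\begin{lemma}\label{lem-glue}
There is $c_0=c_0(\kappa)>0$ with the following property. Let $S$ be unitary on $\Hh_1\oplus\cdots\oplus\Hh_N$, where $\dim\Hh_i\leq n$ and $n\geq2$. Assume that its blocks satisfy
\begin{equation}\label{eq-blocks}
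\sum_{i\leq k}\ \sum_{j>k+d}\big(\hs{S_{ij}}^2+\hs{S_{ji}}^2\big)\,\leq\,\alpha^2(1+d)^{-2\kappa}
\end{equation}
for all $k$ and all $d\geq0$, and that $\alpha\log n\leq c_0$. Then there are numbers $z_i$ with $|z_i|=1$ and $\re z_i\leq0$ such that $Z=\bigoplus_iz_i\one_{\Hh_i}$ satisfies $\|(S-Z)^{-1}\|\leq4n$.
\end{lemma}

\begin{proof}
Write $S_{ii}=U_i|S_{ii}|$ with $U_i$ unitary, and put $\Delta_i=\one-|S_{ii}|\geq0$. By unitarity of $S$,
$$
\Tr\Delta_i\,\leq\,\Tr(\one-S_{ii}^*S_{ii})\,=\,\sum_{j\neq i}\hs{S_{ji}}^2\,\leq\,2\alpha^2\,.
$$
Let $U=\bigoplus U_i$ and $X=S-U$. Then $X_{ii}=-U_i\Delta_i$, and $X_{ij}=S_{ij}$ for $i\neq j$.

Call a point $z$ of the left half of the unit circle {\it admissible} for $i$ if $\dist(z,\sigma(U_i))\geq1/2n$. The admissible points have total length at least $\pi/2$. By the spectral theorem, the integral of $|U_i-z|^{-1}$ over them is at most $C\log n$ in the operator sense. Let $Y_1,Y_2,\ldots$ be non-negative matrices on $\Hh_i$. Averaging $\sum_ll^{-2}\Tr(|U_i-z|^{-1}Y_l)/\Tr Y_l$, with zero matrices omitted, we find an admissible $z$ such that
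\begin{equation}\label{eq-select}
\Tr\big(|U_i-z|^{-1}Y_l\big)\,\leq\,C\,l^2\log n\,\Tr Y_l\qquad\text{for all }l\,.
\end{equation}

We choose $z_1,z_2,\ldots$ in this order and write $P_i=|U_i-z_i|^{-1}$. For $m\geq0$, write $i\sim_mj$ if $2^m\leq|i-j|<2^{m+1}$. When $z_i$ is chosen, the matrices
\begin{align*}
Y^-_{i,m}&=\sum_{j<i,\ j\sim_mi}\big(X_{ij}P_jX_{ij}^*+X_{ji}^*P_jX_{ji}\big)\,,\\
Y^+_{i,m}&=\sum_{j>i,\ j\sim_mi}\big(X_{ij}X_{ij}^*+X_{ji}^*X_{ji}\big)
\end{align*}
are already determined. We apply \eqref{eq-select} to the list $\Delta_i,Y^-_{i,0},Y^+_{i,0},Y^-_{i,1},\ldots$. With $\lambda=C\log n$ this gives
$$
\Tr(P_i\Delta_i)\leq2\lambda\alpha^2\,,\qquad \Tr(P_iY^\pm_{i,m})\leq\lambda(m+1)^2\Tr Y^\pm_{i,m}\,.
$$

Let $P=\bigoplus P_i$ and $\widetilde X=P^{1/2}XP^{1/2}$. Since $P_i$ commutes with $U_i$, the diagonal blocks of $\widetilde X$ have norm at most $\Tr(P_i\Delta_i)\leq2\lambda\alpha^2$. Let $\widetilde X^{(m)}$ consist of the blocks with $i\sim_mj$. Let $I$ be a set of at most $2^m$ consecutive indices, and let $I'$ consist of the indices in $(\max I-3\cdot2^m,\max I]$. Then
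\begin{align*}
\sum_{i\in I}\sum_{j<i}\Big(\hs{\widetilde X^{(m)}_{ij}}^2+\hs{\widetilde X^{(m)}_{ji}}^2\Big)
&=\sum_{i\in I}\Tr(P_iY^-_{i,m})\,\leq\,\lambda(m+1)^2\sum_{i\in I}\Tr Y^-_{i,m}\\
&\leq\lambda(m+1)^2\sum_{j\in I'}\Tr(P_jY^+_{j,m})\\
&\leq\lambda^2(m+1)^4\sum_{j\in I'}\Tr Y^+_{j,m}\,.
\end{align*}
Split $I'$ into at most six intervals of length at most $\lceil2^{m-1}\rceil$. Apply \eqref{eq-blocks} at the right end of each, with $d=\lfloor2^{m-1}\rfloor$. This bounds the last sum by $C\alpha^22^{-2\kappa m}$.

If we group the indices into consecutive sets of $2^m$, then $\widetilde X^{(m)}$ has at most five non-zero block diagonals. Hence $\|\widetilde X^{(m)}\|\leq C\lambda(m+1)^2\alpha2^{-\kappa m}$. Summing over $m$, we get $\|\widetilde X\|\leq\frac12$ if $c_0$ is small. Finally,
$$
S-Z\,=\,P^{-1/2}\big(\Omega+\widetilde X\big)P^{-1/2}\,,
$$
where $\Omega=(U-Z)P$ is unitary and $\|P\|\leq2n$.
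\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-gap}]
If $|E|>\|A\|+1$, take $W=0$. Otherwise replace $A$ by $A-E$, which changes $K$ by a bounded amount. So we may assume $E=0$. It suffices to find a perturbation of size $4\varepsilon$.

Let $\tau$ be small, let $w$ and $\eta$ be given by Proposition~\ref{prop-barrier}, and put
$$
L\,=\,2w+\big\lceil(\tau\eta^4)^{-1/\kappa}\big\rceil\,.
$$
Let $\Lambda=(-NL,NL]$. For $|k|<N$, apply Proposition~\ref{prop-barrier} with the origin moved to $kL$. This gives a potential $v^{(k)}$ on $\Lambda$, with resolvent $G^{(k)}$, and a point $y_k\in[kL,kL+w]$. Define $v=W-iB$ to be $v^{(k)}$ on $[kL+1,kL+w]$ for each $k$, and $-i\varepsilon$ elsewhere. Let $G$ and $S$ belong to $v$. The points $y_k$ cut $\Lambda$ into intervals of at most $n=2L$ sites. We verify \eqref{eq-blocks} for this decomposition.

The function $v-v^{(k)}$ is bounded by $4\varepsilon$ and vanishes on $(y_k-L/2,y_k+L/2]$. In the identity
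$$
\one_{\leq y_k}\big(G-G^{(k)}\big)\one_{>y_k}\,=\,-\one_{\leq y_k}G\,\big(v-v^{(k)}\big)\,G^{(k)}\one_{>y_k}\,,
$$
split $v-v^{(k)}$ into its left and right parts. For the left part, apply Proposition~\ref{prop-decay}~(ii) to $G^{(k)}$. For the right part, apply it to $G$. The remaining resolvent has norm at most $1/\eta$. So the difference has Hilbert-Schmidt norm at most $C\eta^{-4}L^{-\kappa}\leq C\tau$. As $B\leq-\im v^{(k)}\leq1$ everywhere, Proposition~\ref{prop-barrier} yields
$$
\hs{\one_{\leq y_k}S\one_{>y_k}}\,\leq\,C\tau^{\kappa/2}\,.
$$
For $d\geq1$ we have $y_{k+d}-y_k\geq dL/2$, and Proposition~\ref{prop-decay}~(ii) gives
$$
\hs{\one_{\leq y_k}S\one_{>y_{k+d}}}\,\leq\,C\eta^{-3}(dL)^{-\kappa}\,\leq\,C\tau\,d^{-\kappa}\,.
$$
Since $S$ is symmetric, \eqref{eq-blocks} holds with $\alpha=C\tau^{\kappa/2}$. On the other hand, $\log n\leq C\log(1/\tau)$. We fix $\tau$ so small that $\alpha\log n\leq c_0$.

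Lemma~\ref{lem-glue} now provides a function $Z$ with values in the left half of the unit circle. Write $Z=(t-i)/(t+i)$ with $|t|\leq1$, and put $W_N=W+tB$. Then $|W_N|\leq4\varepsilon$, and by \eqref{eq-closing},
$$
\|(A_\Lambda+W_N)^{-1}\|\,\leq\,8n\,\eta^{-3/2}\,=:\,1/\delta\,.
$$
The number $\delta$ depends only on $r$, $K$ and $\varepsilon$. Along a subsequence, $W_N$ converges pointwise to some $W_\infty$ with $|W_\infty|\leq4\varepsilon$. For finitely supported $f$ we obtain $\|(A+W_\infty)f\|\geq\delta\|f\|$ in the limit. As $A+W_\infty$ is bounded and self-adjoint, its spectrum does not meet $(-\delta,\delta)$.
\end{proof}

\section{Proof of Theorem~\ref{th-pp} and Theorem~\ref{th-generic}\label{sec-pp}}

The gap in Theorem~\ref{th-gap} has a uniform size, so finitely many gaps cover all energies. We place them on alternating dyadic shells. At each energy we then have barriers of growing length, as in \cite{SS}. What remains is a block version of the fractional moment method \cite{AM,AENSS}. In this section, constants may depend on $A$ and on the choices made during the proof.

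\begin{proof}[Proof of Theorem~\ref{th-pp}]
A given potential can be included in $A$. So it suffices to find, for each $\varepsilon\in(0,1]$, a potential of norm at most $2\varepsilon$ that gives pure point spectrum. Let $I=[-\|A\|-2\varepsilon,\|A\|+2\varepsilon]$.

For $\Gamma\subset\ZZ$ and $E\in I$, the matrices $\one_\Gamma(A-E)\one_\Gamma+\one_{\ZZ\setminus\Gamma}$ satisfy (A1) and (A2) with a common constant. By Theorem~\ref{th-gap} there is $\delta>0$, independent of $\Gamma$ and $E$, such that some $W$ on $\Gamma$ with $|W|\leq\varepsilon$ gives $\dist(E,\sigma(A_\Gamma+W))\geq\delta$. Cover $I$ by intervals $I_j=[E_j-\delta/2,E_j+\delta/2]$ with $E_j\in I$, where $1\leq j\leq J$ and $J\geq2$. Let
$$
\Sigma_k=\{x:\,2^k\leq|x|+1<2^{k+1}\}\,,\qquad \Gamma_j=\bigcup_{n\geq0}\Sigma_{j+nJ}\,.
$$
The sets $\Gamma_j$ are disjoint. Choose $W$ on $\Gamma_j$ as above for the energy $E_j$, and put $W(0)=0$. The complement of $\Gamma_j$ is the union of the cells
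$$
Q_{j,n}\,=\,\bigcup\big\{\Sigma_k:\ k\geq0,\ \ j+(n-1)J<k<j+nJ\big\}\,,\qquad n\geq0\,.
$$
Let $t_{j,n}$ and $\xi(x)$, $x\in\ZZ$, be independent and uniformly distributed on $[-s,s]$. We consider
$$
H\,=\,A+W+\xi+\sum_{j,n}t_{j,n}\one_{Q_{j,n}}\,.
$$
The random part has norm at most $(J+1)s$, which we take to be at most $\varepsilon$.

By Proposition~\ref{prop-A-Jaffard} and compactness, $(A_{\Gamma_j}+W-z)^{-1}$ is bounded in $\Jj_r$ for $z\in I_j+i[0,1]$. For small $s$, a Neumann series in $\Jj_r$ gives the same for $R=(H_{\Gamma_j}-z)^{-1}$, uniformly in the random variables. We fix such an $s$ for all $j$.

\vspace{.1cm}
\noindent Claim: For each $x\in\ZZ$ and $E\in I$, we have $\sup_{0<\eta\leq1}\EE\|(H-E-i\eta)^{-1}\delta_x\|^{1/2}<\infty$.
\vspace{.1cm}

Fix $j$ with $E\in I_j$. Write $z=E+i\eta$, $\Gamma=\Gamma_j$, $Q=\ZZ\setminus\Gamma$, $Q_n=Q_{j,n}$ and $t_n=t_{j,n}$. Condition on all random variables except the $t_n$. Eliminating $\Gamma$ from the equation $(H-z)\psi=\delta_x$ gives $T\one_Q\psi=f$, where
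$$
T=H_Q-z-\one_QA\,R\,A\one_Q\,,\qquad f=\one_Q\delta_x-\one_QA\,R\,\one_\Gamma\delta_x\,.
$$
Moreover, $\|\psi\|\leq C(1+\|\one_Q\psi\|)$. As a Schur complement of $H-z$, the operator $T$ satisfies $\im T\leq-\eta$. The same then holds for its restrictions and their Schur complements. The variables $t_n$ do not enter $f$, and they enter $T$ only through the term $\sum_nt_n\one_{Q_n}$.

Put $L_n=2^{Jn}$. Then $|Q_n|\leq CL_n$, and $\dist(Q_n,Q_{n'})\geq\max(L_n,L_{n'})/C$ for $n\neq n'$. Since $T$ is bounded in $\Jj_r$ and $|f(x')|\leq C(1+|x'|)^{-r}$, the blocks of $T$ and $f$ satisfy
\begin{equation}\label{eq-cells}
\hs{T_{nn'}}\leq C\Big(\frac{L_{n'}}{L_n}\Big)^{1/2}L_n^{1-r}\quad(n\neq n')\,,\qquad\|f_n\|\leq CL_n^{1/2-r}\,.
\end{equation}

First restrict $T$ and $f$ to finitely many cells. Repeated use of the Schur complement formula gives
$$
(T^{-1}f)_{n_0}\,=\,\sum(-1)^k\,R_0\,T_{n_0n_1}R_1\,T_{n_1n_2}\cdots T_{n_{k-1}n_k}R_k\,f_{n_k}\,.
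$$
The sum runs over $k\geq0$ and over all sequences $n_0,\ldots,n_k$ of distinct indices. Here $R_i$ is the $(n_i,n_i)$ block of the inverse of $T$ with the cells $n_0,\ldots,n_{i-1}$ removed. Thus $R_i=(N_i+t_{n_i})^{-1}$, where $\im N_i<0$ and $N_i$ does not depend on $t_{n_0},\ldots,t_{n_i}$.

We average the square root of the norm of each term over $t_{n_0},t_{n_1},\ldots,t_{n_k}$, in this order, using \eqref{eq-fractional}. The left factor is $\one_{Q_{n_0}}$ in the first step and $T_{n_{i-1}n_i}$ in the later steps. By \eqref{eq-cells}, the result is at most
$$
C^{k+1}\Big(L_{n_0}^{1/2}\prod_{i=1}^k\hs{T_{n_{i-1}n_i}}\,\|f_{n_k}\|\Big)^{1/2}\,\leq\,\prod_{i=0}^k\big(Cq^{n_i}\big)\,,\qquad q=2^{-J(r-1)/2}<1\,.
$$
Since the indices are distinct, summing over all sequences, including the choice of $n_0$, gives
$$
\EE\|T^{-1}f\|^{1/2}\,\leq\,\sum_{k\geq0}(k+1)!\,\Big(\frac{C}{1-q}\Big)^{k+1}q^{k(k+1)/2}\,<\,\infty\,.
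$$
This bound does not depend on $\eta$ or on the number of cells. The inverses of the restrictions are bounded by $1/\eta$, so they converge strongly to $T^{-1}$. Fatou's lemma proves the Claim.

\vspace{.1cm}
Let $\mu_x$ be the spectral measure of $H$ at $\delta_x$. By monotone convergence and Fubini's theorem, almost surely $\int(\lambda-E)^{-2}\,{\rm d}\mu_x(\lambda)<\infty$ for almost every $E\in I$. This also holds for $E\notin I$, because $\sigma(H)\subset I$. Apply Proposition~\ref{prop-A-rankone}~a) to the variable $\xi(x)$, with the other variables fixed. It shows that $\mu_x$ is almost surely pure point. Since $\ZZ$ is countable, $H$ almost surely has pure point spectrum.
\end{proof}

The last step follows the Baire category scheme of \cite{AD}. Because Theorem~\ref{th-gap} gives a gap on the whole line, we do not have to keep the eigenvalues fixed while perturbing.

\begin{proof}[Proof of Theorem~\ref{th-generic}]
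(i) For $x\in\ZZ$ and $k\geq1$, let
$$
\mathcal U_{x,k}\,=\,\{V:\ \mu_x^V(\ess(H_V))<1/k\}\,.
$$
A potential lies in this set if and only if finitely many discrete eigenvalues carry $\mu_x^V$-mass greater than $1-1/k$. By continuity of Riesz projections, the set is open.

To show that it is dense, we may start, by Theorem~\ref{th-pp}, from a potential $V$ with pure point spectrum. Choose eigenvalues $E_1,\ldots,E_N$ of $H_V$ whose total $\mu_x^V$-mass exceeds $1-1/k$. Apply Theorem~\ref{th-gap} $N$ times, each time with a perturbation too small to close the earlier gaps. This gives an arbitrarily small $W$ such that $\sigma(H_{V+W})$ misses an open neighborhood $O$ of $\{E_1,\ldots,E_N\}$.

Put $V_n=V+W\one_{\{|x'|>n\}}$. Then $H_{V_n}$ is a finite rank perturbation of $H_{V+W}$, so $\ess(H_{V_n})\cap O=\emptyset$. Also $H_{V_n}\to H_V$ strongly, so
$$
\liminf_{n\to\infty}\mu_x^{V_n}(O)\,\geq\,\mu_x^V(O)\,>\,1-1/k\,.
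$$
Hence $V_n\in\mathcal U_{x,k}$ for large $n$, and $\|V_n-V\|_\infty\leq\|W\|_\infty$. Statement (i) holds on the intersection of all the sets $\mathcal U_{x,k}$.

(ii) By Proposition~\ref{prop-A-Jaffard}, the Riesz projection of a discrete eigenvalue belongs to $\Jj_r$. Its range is spanned by finitely many of its columns.

(iii) For each rational $E$, the set $\{V:E\notin\sigma(H_V)\}$ is open, and it is dense by Theorem~\ref{th-gap}. So the spectrum is generically nowhere dense.

Now let $O$ be an open interval with rational endpoints. Consider the set of $V$ such that $\ess(H_V)$ either misses $\overline O$ or has at least two points in $O$. It is open, because $\ess(H_V)$ is continuous in the Hausdorff metric. If $V$ is not in this set, then after adding a small constant there is a point $E\in\ess(H_V)\cap O$. Take a Weyl sequence for $E$ with finite, disjoint supports, and add a small constant $s\neq0$ to $V$ on every second support. The new essential spectrum contains both $E$ and $E+s$. So the set is dense. On the intersection of these sets over all $O$, the non-empty compact set $\ess(H_V)$ has no isolated point.
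\end{proof}

\section{Slowly decaying hopping\label{sec-sharp}}

In this section we prove Theorem~\ref{th-sharp}. We first find finite matrices in which no small diagonal perturbation opens a gap. The reason is that a symmetric $m\times m$ matrix has about $m^2/2$ entries, while a diagonal one has only $m$.

\begin{lemma}\label{lem-GOE}
There is $c\in(0,\frac12)$ such that for every $\rho>0$ there is a real symmetric matrix $M$ with $\|M\|\leq3$ and
$$
\dist\big(E,\sigma(M+D)\big)\,\leq\,\rho
$$
for all $E\in[\frac12,1]$ and all real diagonal $D$ with $\|D\|\leq c$.
\end{lemma}

\begin{proof}
Let $z=E+i\eta$, and let $\nu$ be a probability measure on $[-c,c]$. Let $g_\nu(z)$ be as in Proposition~\ref{prop-A-Pastur}, and put $\omega=z+g_\nu(z)$. Then $\omega-z=\int(\lambda-\omega)^{-1}{\rm d}\nu(\lambda)$. Taking imaginary parts gives $\int|\lambda-\omega|^{-2}{\rm d}\nu<1$, and so $|\omega|>1-c$. For $c\leq1/10$ it follows that $|\omega+\omega^{-1}-E|\leq2c+\eta$. The roots of $\omega+\omega^{-1}=E$ have imaginary parts of modulus at least $\sqrt3/2$, and $\im\omega>0$. Therefore $\im g_\nu(z)\geq3/4$ if $c$ and $\eta$ are smaller than some absolute constant. Fix such a $c$, and fix such an $\eta$ with $2\eta\leq\rho^2$.

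Let $M$ be an $m\times m$ GOE matrix, and put $g=\frac1m\Tr(M+D-z)^{-1}$. By Proposition~\ref{prop-A-Pastur} and compactness, $\EE\im g\geq0.7$ for large $m$, uniformly in $D$ and $E$. As a function of $M$, $g$ has Lipschitz constant $\eta^{-2}m^{-1/2}$ in the Hilbert-Schmidt norm. Gaussian concentration \cite[Section~2.3]{AGZ} shows that, for fixed $D$ and $E$, the event $\im g<0.6$ has probability at most $2e^{-c'\eta^4m^2}$, with an absolute $c'>0$.

As a function of $D-E$, $g$ has Lipschitz constant $\eta^{-2}$ in the operator norm. A net of mesh $\eta^2/10$ for $D-E$ needs at most $(C/\eta^2)^{m+1}$ points. Thus, with probability tending to one, $\im g\geq1/2$ for all $D$ and $E$, and $\|M\|\leq3$. If $\im g\geq1/2$, then some eigenvalue $\lambda$ of $M+D$ satisfies $(\lambda-E)^2\leq2\eta\leq\rho^2$.
\end{proof}

Next we spread each site of $M$ over many sites of $\ZZ$. The potential then acts only through a harmonic mean, as it does on the antitrees of Sadel \cite{Sa}.

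\begin{proof}[Proof of Theorem~\ref{th-sharp}]
Let $M_l$, of size $m_l$, be given by Lemma~\ref{lem-GOE} with $\rho=1/l$. Choose $n_l$ so large that $h(k)\geq3m_l$ for all $k\geq n_l/3-1$. Let $e\in\RR^{n_l}$ be the unit vector with equal positive entries, and put $A_l=M_l\otimes ee^\top$. This matrix has size $m_ln_l$, norm at most $3$, and entries at most $3/n_l$ in modulus. By the choice of $n_l$, it satisfies \eqref{eq-slow}.

Place the matrices $A_l$ on disjoint intervals of positive integers, and let $A'$ be their direct sum, extended by zero. With $f=\sum_{x\neq0}2^{-|x|}\delta_x$, define
$$
A\,=\,A'+f\delta_0^\top+\delta_0f^\top\,.
$$
This operator is bounded, real and symmetric, and it satisfies \eqref{eq-slow}.

Let $\|V\|_\infty<c$ and $E\in[\frac12,1]$. On the $l$-th interval write $V=V_1\oplus\cdots\oplus V_{m_l}$, with blocks of size $n_l$, and define $d_i$ by
$$
\frac1{E-d_i}\,=\,\langle e,(E-V_i)^{-1}e\rangle\,.
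$$
Then $|d_i|\leq c$. With $D={\rm diag}(d_i)$, Lemma~\ref{lem-GOE} gives a unit vector $a$ with $\|(M_l+D-E)a\|\leq1/l$. Put $\psi_i=a_i(E-d_i)(E-V_i)^{-1}e$ and $\psi=\bigoplus_i\psi_i$. Then $\langle e,\psi_i\rangle=a_i$, so $\|\psi\|\geq1$, and
$$
(A_l+V-E)\psi\,=\,\big((M_l+D-E)a\big)\otimes e\,.
$$
Hence $E$ lies within $1/l$ of an eigenvalue of the $l$-th block of $A'+V$. It follows that $[\frac12,1]\subset\ess(A'+V)=\ess(H_V)$.

It remains to consider the set of $V$ in the ball for which $\mu_0^V$ has no atom in $[\frac12,1]$ and gives positive mass to $(\frac12,1)$. This is a $G_\delta$ set, because the existence of an atom of mass at least $1/k$ in $[\frac12,1]$ is a closed condition, and the second condition is open. We show that it is dense.

On each of the finite intervals, the restriction of $f$ has no zero entry. It is cyclic for $A_l+V$ unless a certain determinant vanishes. This determinant is a polynomial in $V$ whose leading part is a non-zero multiple of a Vandermonde determinant. After an arbitrarily small change of $V$, the restriction of $f$ is therefore cyclic on every interval. The spectral measure $\nu$ of $A'+V$ at $f$ then has an atom at each eigenvalue of each block. In particular, its atoms are dense in $[\frac12,1]$. Now
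$$
\int\frac{{\rm d}\mu_0^V(\lambda)}{\lambda-z}\,=\,\Big(V(0)-z-\int\frac{{\rm d}\nu(\lambda)}{\lambda-z}\Big)^{-1}\,.
$$
If $\mu_0^V$ vanished on an open subinterval of $[\frac12,1]$, the Stieltjes transform of $\nu$ would be meromorphic across it. This is impossible, since the atoms are dense. So the support of $\mu_0^V$ contains $[\frac12,1]$, whatever the value of $V(0)$. By Proposition~\ref{prop-A-rankone}~b), applied in the cyclic subspace of $\delta_0$, an arbitrarily small change of $V(0)$ removes all atoms of $\mu_0^V$ from $[\frac12,1]$.
\end{proof}

\appendix

\section{Facts of linear algebra and spectral theory}

\begin{proposition}\label{prop-A-average}
Let $T$ be a matrix on $\CC^\Lambda$ with $\im T<0$, and let $D\subset\Lambda$. Then
$$
\int_\RR\one_D\,\im\big((T+t\one_D)^{-1}\big)\,\one_D\,{\rm d}t\,=\,\pi\one_D\,,
$$
and the integrand is non-negative.
\end{proposition}

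\begin{proof}
We have $\one_D(T+t\one_D)^{-1}\one_D=(N+t)^{-1}$, where the Schur complement $N$ satisfies $\im N<0$. This gives the sign. The eigenvalues of $N$ lie in the lower half plane. Hence $\int_{-s}^s(N+t)^{-1}{\rm d}t=\log(N+s)-\log(N-s)$ tends to $i\pi$ as $s\to\infty$.
\end{proof}

\begin{proposition}[Jaffard \cite{Ja}]\label{prop-A-Jaffard}
Let $r>1$. If $T\in\Jj_r$ is invertible on $\ell^2(\ZZ)$, then $T^{-1}\in\Jj_r$.
\end{proposition}

By the Neumann series, $z\mapsto(T-z)^{-1}$ is then continuous in $\Jj_r$ on the resolvent set. Matrices indexed by a subset of $\ZZ$ are treated by adding the identity on the complement.

\begin{proposition}[{\cite[Lemma~3.1]{AENSS}}]
There is an absolute constant $C_W$ such that, for all matrices $N$, $M_1$, $M_2$ of compatible sizes with $\im N<0$, and all $\lambda>0$,
$$
\big|\{t\in\RR:\ \hs{M_1(N+t)^{-1}M_2}>\lambda\}\big|\,\leq\,C_W\hs{M_1}\hs{M_2}/\lambda\,.
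$$
\end{proposition}

Integrating this bound in $\lambda$, we obtain
\begin{equation}\label{eq-fractional}
\frac1{2s}\int_{-s}^s\hs{M_1(N+t)^{-1}M_2}^{1/2}\,{\rm d}t\,\leq\,C\,s^{-1/2}\big(\hs{M_1}\hs{M_2}\big)^{1/2}\,.
\end{equation}

\begin{proposition}\label{prop-A-rankone}
Let $H$ be self-adjoint and let $\phi$ be a unit vector. Let $\mu_t$ be the spectral measure of $H+t\langle\phi,\cdot\rangle\phi$ at $\phi$.
\begin{enumerate}[{\rm a)}]
\item {\rm (Simon and Wolff \cite{SW})} If $\int(\lambda-E)^{-2}{\rm d}\mu_0(\lambda)<\infty$ for almost every $E\in\RR$, then $\mu_t$ is pure point for almost every $t$.
\item {\rm (Gordon \cite{Go}; del Rio, Makarov and Simon \cite{DMS})} For a dense $G_\delta$ set of $t$, the measure $\mu_t$ has no atom in the support of $\mu_0$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Pastur \cite{Pa}]\label{prop-A-Pastur}
Let $M_m$ be $m\times m$ GOE matrices whose off-diagonal entries have variance $1/m$. Let $D_m$ be uniformly bounded real diagonal matrices whose empirical distributions converge to $\nu$. Then, for $\im z>0$, $\EE\frac1m\Tr(M_m+D_m-z)^{-1}$ converges to the unique solution $g_\nu(z)$ with positive imaginary part of
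$$
g\,=\,\int\frac{{\rm d}\nu(\lambda)}{\lambda-z-g}\,.
$$
\end{proposition}

We also use that $\|M_m\|\to2$ in probability \cite[Section~2.1]{AGZ}.

\end{document}
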